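# From the randomly forced Boltzmann equation to the stochastic Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the incompressible Navier–Stokes–Fourier system with white-in-time forcing from the randomly forced Boltzmann equation, in dimensions two and three. The result holds for renormalized solutions with large data, on any time interval, and covers hard spheres. The force may be a white noise or a mixing process with any vanishing correlation time, and it need not be divergence free. The main step is a uniform entropy bound, obtained by a perturbed test function whose corrector solves a forced acoustic system.

## 1. Introduction

On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\in\{2,3\}$, consider the Boltzmann equation in the Navier–Stokes scaling,
$$\varepsilon\partial_tf+v\cdot\nabla_xf+\varepsilon^2\,\partial_tW^\varepsilon(t,x)\cdot\nabla_vf=\varepsilon^{-1}Q(f).\tag{1}$$
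If $W^\varepsilon$ tends to a Wiener process $W$, the expected limit is
$$du+P\operatorname{div}(u\otimes u)\,dt=\nu\Delta u\,dt+P\,dW,\qquad \operatorname{div}u=0,\qquad \partial_t\theta+\operatorname{div}(u\theta)=\kappa\Delta\theta,\tag{2}$$
where $P$ is the Leray projector. This is the standard model of a randomly stirred fluid.

**Previous results.**

* Without a force, the large-data limit is due to Golse and Saint-Raymond [GSR], following Bardos–Golse–Levermore [BGL] and Lions–Masmoudi [LM]. See also [LeM], and [ASR] for self-consistent electromagnetic fields.
* Briant, Debussche and Vovelle [BDV] prove the limit with a prescribed force bounded in $L^\infty_tW^{s,\infty}_x$, for small smooth data.
* Punshon-Smith and Smith [PS] construct renormalized martingale solutions with a white-noise force, on $\mathbb R^d$, for bounded integrable kernels and fixed $\varepsilon$. They predict stochastic hydrodynamic limits and leave them open.
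* Diffusion limits with fast noise are known for linear collision operators [DV] and for radiative transfer [DDV]. The limits there are scalar equations.
* The derivations of stochastic incompressible Navier–Stokes equations in [BFH, DHM] start from fluid models. Intrinsic thermal noise [Wu] is a different problem.

**What is new.** We prove the limit from (1) to (2) for large data (Theorem C). To my knowledge it was not known even for small data or short times. It follows from a pathwise theorem in which the primitive of the force is merely continuous in time (Theorem B). We also construct the kinetic solutions (Theorem A).

**Method.** The force is unbounded as $\varepsilon\to0$, so the entropy inequality gives no direct uniform bound. We follow the idea of Debussche, De Moor and Vovelle [DDV]:

1. Perturb the dissipated functional by a corrector that cancels the singular term.
2. Treat the noise as a bounded source in an averaging lemma.
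3. Identify the diffusive flux by a weak limit.

Here the conserved quantities oscillate at frequency $1/\varepsilon$, so the corrector must follow the sound waves. Also, our solutions are not assumed to satisfy local conservation laws, so the corrector must act on a renormalized density.

The square-root variables, the relaxation estimate and the dispersion argument are adapted from [GSR]. The acoustic identities and the energy defect come from [LM]. The existence proof follows [DL, L]. We prove all the versions we need.

## 2. Setting and results

### Collisions

Let
$$Q(f)=Q^+-Q^-=\iint(f'f_1'-ff_1)\,b(v-v_1,\omega)\,dv_1d\omega,$$
with the usual notation, where $b(z,\omega)\ge0$ depends only on $|z|$ and $|z\cdot\omega|$. Let $M$ be the standard Gaussian, $w=1+|v|$, and $d\mu=bMM_1\,dv\,dv_1d\omega$. Write
$$\langle\phi\rangle=\int\phi M\,dv,\qquad\langle\!\langle\Phi\rangle\!\rangle=\int\Phi\,d\mu,\qquad[\phi]=\phi'+\phi_1'-\phi-\phi_1 .$$
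The norms of $L^2(M)$, $L^2(w^\gamma M)$ and $L^2(\mu)$ are $\|\cdot\|$, $\|\cdot\|_\gamma$ and $\|\cdot\|_\mu$. Let $\Pi$ be the orthogonal projection of $L^2(M)$ onto $\mathcal N=\operatorname{span}\{1,v,|v|^2\}$. We assume that, for some $\gamma\in[0,1]$,
$$\int b(z,\omega)\,d\omega\le C(1+|z|)^\gamma,\qquad\|\phi-\Pi\phi\|_\gamma\le C\|[\phi]\|_\mu\quad\text{for }\phi\in L^2(w^\gamma M).\tag{3}$$
This holds for hard spheres and for hard cutoff potentials [GSR, Mo].

Put $A=v\otimes v-\frac{|v|^2}dI$, $B=\frac12(|v|^2-d-2)v$ and $c^2=\frac{d+2}d$. Both $A$ and $B$ are orthogonal to $\mathcal N$. For $\zeta\in\{A,B\}$, (3) and Lax–Milgram give a unique $\hat\zeta\perp\mathcal N$ in $L^2(w^\gamma M)$ with $\frac14\langle\!\langle[\hat\zeta][\phi]\rangle\!\rangle=\langle\zeta\phi\rangle$ for all $\phi$ in that space. By isotropy, $\hat A\perp B$, $\hat B\perp A$, and
$$\langle\hat A_{ij}A_{kl}\rangle=\nu(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac2d\delta_{ij}\delta_{kl}),\qquad\langle\hat B_iB_j\rangle=\tfrac{d+2}2\kappa\,\delta_{ij}.$$
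This defines $\nu,\kappa>0$.

### Solutions

Fix $T>0$ and $W^\varepsilon\in C([0,T];C^2(\mathbb T^d;\mathbb R^d))$, with $W^\varepsilon(t)=0$ for $t\le0$. A *splitting* is a decomposition
$$W^\varepsilon=V+\varepsilon^{-1}\!\int_0^tm,\qquad V\in C_tC^2_x,\quad m\in L^\infty_tC^2_x .$$
Two examples will be used:

* **(S0)** $V=0$ and $m=\varepsilon\partial_tW^\varepsilon$, when $W^\varepsilon$ is Lipschitz in time.
* **(S1)** $m(t)=W^\varepsilon(t)-W^\varepsilon(t-\varepsilon)$ and $V(t)=W^\varepsilon(t)-\varepsilon^{-1}\int_{t-\varepsilon}^tW^\varepsilon$, for any $W^\varepsilon$.

For $F(t,x,v)=f(t,x,v+\varepsilon V(t,x))$, equation (1) becomes $\mathcal TF=\varepsilon^{-1}Q(F)$, where
$$\mathcal T=\varepsilon\partial_t+(v+\varepsilon V)\cdot\nabla_x+\varepsilon a\cdot\nabla_v,\qquad a=m-((v+\varepsilon V)\cdot\nabla_x)V .$$
For Brownian $W^\varepsilon$, this is the Doss–Sussmann way of reading (1) as a Stratonovich equation.

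The field $\mathcal T$ is divergence free, $C^1$ in $(x,v)$, and of linear growth. It generates a measure-preserving flow $\Phi_s(t,x,v)=(t+\varepsilon s,x_s,v_s)$. If $\phi,\mathcal T\phi\in L^1_{loc}$, then $\phi$ is absolutely continuous along almost every trajectory, with derivative $\mathcal T\phi$. In particular the chain rule holds. Throughout, "local" refers to bounded sets of velocities.

Define
$$\mathcal H=\frac1{\varepsilon^2}\iint\Big(F\log\frac FM-F+M\Big)dv\,dx,\qquad\mathcal D=\frac1{4\varepsilon^4}\int(F'F_1'-FF_1)\log\frac{F'F_1'}{FF_1}\,b\,d\omega\,dv_1dv\,dx .$$

**Definition.** An *entropy solution*, for a given splitting, is a nonnegative $F\in C([0,T];L^1)$ with $\mathcal H\in L^\infty(0,T)$ and $Q^\pm(F)/(1+F)\in L^1_{loc}$, such that
$$\varepsilon\mathcal T\log(1+F)=Q(F)/(1+F)$$
and, for some $0\le\mathfrak e\in L^\infty(0,T)$ and almost every $t$,
$$\mathcal H(t)+\mathfrak e(t)+\int_0^t\mathcal D\le\mathcal H(0)+\frac1{\varepsilon^2}\int_0^t\!\!\iint(a\cdot v)F+2\int_0^t\|\nabla V\|_\infty\,\mathfrak e.\tag{4}$$

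Smooth solutions satisfy (4) with equality and $\mathfrak e=0$. For (S0), these are the DiPerna–Lions solutions satisfying the usual relative entropy inequality.

Suppose the force is random, with filtration $(\mathcal F_t)$. We call $F$ *non-anticipating* if, for each $t$, the conditional law of $F|_{[0,t]}$ given $\mathcal F_T$ is $\mathcal F_t$-measurable.

**Theorem A.** For every $\varepsilon$, every splitting, and every initial datum with $\mathcal H(0)<\infty$, an entropy solution exists. If $(m,V)$ is random and adapted, a non-anticipating solution exists on an extension of the probability space.

### The limit theorems

The observables are
$$j^\varepsilon=\frac1\varepsilon\int vf\,dv,\qquad\Theta^\varepsilon=\frac1\varepsilon\int\Big(\frac{|v|^2}{d+2}-1\Big)(f-M)\,dv .$$
The initial data are deterministic and satisfy
$$\mathcal H_0:=\limsup_{\varepsilon\to0}\mathcal H(0)<\infty,\qquad(Pj^\varepsilon,\Theta^\varepsilon)(0)\to(u_0,\theta_0)\ \text{ in distributions}.\tag{5}$$
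No smallness or preparation is assumed. The *acoustic corrector* $(Y,Z)$ is the solution of
$$\varepsilon\partial_tY+\nabla Z=m,\qquad\varepsilon\partial_tZ+c^2\operatorname{div}(Y+V)=0,\qquad(Y,Z)(0)=0.\tag{6}$$
Set $\mathcal X=C([0,T];H^{-2})\times L^1((0,T)\times\mathbb T^d)$. A *weak solution* of (2) is a pair $(u,\theta)\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ that satisfies the time-integrated equations in distributions, with data $(u_0,\theta_0)$.

**Theorem B (pathwise limit).** Take any entropy solutions along a sequence $\varepsilon\to0$. Assume (5) and:

* **(H1)** $W^\varepsilon\to W$ and $V\to0$ in $C_tC_x^2$, and $m$ is bounded in $L^\infty_tC^2_x$;
* **(H2)** $(Y,Z)$ is bounded in $L^\infty_tC^1_x$.

Then $(Pj^\varepsilon,\Theta^\varepsilon)$ is relatively compact in $\mathcal X$, and every limit point $(u,\theta)$ is a weak solution of (2).

If $\operatorname{div}W^\varepsilon=0$, then (H2) follows from (H1), and for all $t$
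$$\tfrac12\|(u-W)(t)\|_{L^2}^2+\tfrac{d+2}4\|\theta(t)\|_{L^2}^2+\int_0^t\!\!\int\big(\nu|\nabla u|^2+\tfrac{d+2}2\kappa|\nabla\theta|^2\big)\le\mathcal H_0+\int_0^t\!\!\int(\nu\nabla u-u\otimes u):\nabla W.\tag{7}$$

For (S1), hypothesis (H1) reduces to $W^\varepsilon\to W$. So Theorem B applies, for example, to spatially smooth divergence-free fractional Brownian motions of every Hurst index.

For the stochastic theorem, let $\alpha_l\ge0$ satisfy $\sum_{l\in\mathbb Z^d}(1+|l|)^2\alpha_l<\infty$. A subscript $l$ denotes a Fourier coefficient. We consider two kinds of force.

* **White noise.** $W^\varepsilon=W$ is a Wiener process with $\mathbf E|W_l(1)|^2\le\alpha_l^2$. We use (S1).
* **Fast noise.** $\partial_tW^\varepsilon=\delta^{-1}\mathfrak m(t/\delta^2,x)$, where $\delta=\delta_\varepsilon\to0$ at any rate. The process $\mathfrak m$ is measurable, stationary, centered and exponentially $\phi$-mixing, with $|\mathfrak m_l|\le\alpha_l$. We use (S1); if $\varepsilon/\delta$ is bounded, (S0) is also allowed. Here $W$ denotes the Wiener process with covariance kernel $\int_{\mathbb R}\mathbf E[\mathfrak m(0,x)\otimes\mathfrak m(t,y)]\,dt$.

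When $\delta=\varepsilon$, as in [DDV], the force decorrelates on the time scale of collisions.

**Theorem C (stochastic limit).** For either force, take any random entropy solutions satisfying (5), along a sequence $\varepsilon\to0$.

1. The laws of $(Pj^\varepsilon,\Theta^\varepsilon,W^\varepsilon)$ are tight in $\mathcal X\times C_tC^2_x$. Under any limit law, $W$ is the above Wiener process and $(u,\theta)$ is almost surely a weak solution of (2). For divergence-free forces, (7) holds almost surely.
2. If the solutions are non-anticipating, the limit is a martingale solution: $W$ is a Wiener process for the filtration of $(u,\theta,W)$.
3. If $d=2$, the whole family converges in law to the unique solution of (2). For white noise it converges in probability.

In dimension three we claim convergence only along subsequences, as in the unforced theory.

## 3. Pointwise estimates and moment equations

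In Sections 3–6 we assume (H1) and (5), and $\varepsilon$ is small. Put
$$G=\frac FM,\qquad g=\frac2\varepsilon(\sqrt G-1),\qquad q=\frac2{\varepsilon^2}\Big(\sqrt{G'G_1'}-\sqrt{GG_1}\Big),$$
$$p=\Pi g,\qquad g^\perp=g-p,\qquad\bar g=\min(|g|,1/\varepsilon).$$
We use three functions of $(t,x)$:
$$e=\varepsilon^{-2}\langle G\log G-G+1\rangle,\qquad N=\|g\|,\qquad D=\|q\|_\mu .$$
The inequalities $z\log z-z+1\ge(\sqrt z-1)^2$ and $(y-z)\log(y/z)\ge4(\sqrt y-\sqrt z)^2$ give $N^2\le4e$ and $\int D^2dx\le4\mathcal D$. Also $|p|\le CNw^2$, and expanding $q$ gives
$$\varepsilon^{-1}[g]=q-\tfrac12(g'g_1'-gg_1).\tag{8}$$

**Lemma 1.** There is $c_0>0$ such that the following hold wherever $e<\infty$.

(a) If $\varepsilon N\le c_0$, then $\|g^\perp\|_\gamma\le C\varepsilon(N^2+D)$. If $\varepsilon N>c_0$, then $\|g\|_\gamma^2\le CN\sqrt e$.

(b) $\|g^\perp\|\le C\varepsilon(N^2+D)$ and $\|g\|_\gamma^2\le C(e+\varepsilon^2D^2)$.

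(c) $\|\bar g^2\|\le C(N^2+D)$, and $\langle|\phi g|\bar g\rangle\le C_\phi(N^2+D)$ for every $\phi\in L^4(M)$.

(d) $\varepsilon^{-2}\langle w^2G1_{G>2}\rangle\le C\min\{e+D,\ \varepsilon^{-2/3}(1+e)\}$.

*Proof.* Young's inequality gives $\langle w^2G\rangle\le C(1+\varepsilon^2e)$. Hence $\|wg\|^2\le C(\varepsilon^{-2}+e)<\infty$. By (3), (8) and $\|gg_1\|_\mu\le CN\|g\|_\gamma$,
$$\|g^\perp\|_\gamma\le C\varepsilon D+C\varepsilon N(N+\|g^\perp\|_\gamma).$$
If $\varepsilon N\le c_0$, the last term is absorbed. If $\varepsilon N>c_0$, then $\varepsilon^{-2}\le Ce$, so $\|g\|_\gamma^2\le N\|wg\|\le CN\sqrt e$. In that case also $\|g^\perp\|\le N\le\varepsilon N^2/c_0$. This proves (a) and (b).

Part (c) follows from (b) and the pointwise bounds
$$\bar g^2\le2p^2+2|g^\perp|/\varepsilon,\qquad|g|\bar g\le|p||g|+|g^\perp|/\varepsilon.$$

For (d), work on $\{G>2\}$. Where $G\ge\exp(|v|^2/8)$, we have $w^2G\le C(G\log G-G+1)$, which contributes at most $Ce$. Elsewhere,
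$$G\le\exp(|v|^2/16)\sqrt G\le C\varepsilon^2\exp(|v|^2/16)\,|g|\bar g,$$
and (c) gives the first bound. For the second, use instead Hölder's inequality, $w^2\exp(|v|^2/8)\in L^3(M)$, and $\langle1_{G>2}\rangle\le C\varepsilon^2e$. ∎

Fix a smooth nondecreasing $\beta$ with $\beta(z)=z-1$ on $[0,2]$ and $\beta$ constant on $[3,\infty)$. Define $h,r,k_0,k$ by
$$h=\frac{\beta(G)}\varepsilon=g+\varepsilon r,\qquad1+\varepsilon k_0=\beta'(G)\sqrt G,\qquad k=k_0+\tfrac12(1+\varepsilon k_0)g_1 .$$
Then $1+\varepsilon k=\beta'(G)\sqrt{GG_1}$, and
$$C^{-1}\bar g\le|h|\le C\bar g,\quad|k_0|\le C\bar g,\quad|r|\le C|g|\bar g;\qquad k_0=\frac g2,\ \ r=\frac{g^2}4\ \text{ on }\{G\le2\}.\tag{9}$$
Since $G'G_1'-GG_1=\varepsilon^2q\sqrt{GG_1}+\varepsilon^4q^2/4$, the chain rule gives
$$\mathcal Th=S+(a\cdot v)G\beta'(G),\qquad S=\iint\Big(q+\varepsilon kq+\frac{\varepsilon^2}4\beta'(G)q^2\Big)bM_1\,dv_1d\omega.\tag{10}$$

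For $\zeta\in\{A,B\}$, define the flux
$$\mathbb F_\zeta=\varepsilon^{-1}\langle\zeta h\rangle=\varepsilon^{-1}\langle\zeta g^\perp\rangle+\langle\zeta r\rangle.$$
Lemma 1 and $|k|\le C(\bar g+|g_1|)$ give
$$|\mathbb F_\zeta|\le C(N^2+D),\qquad\|w^2k\|_\mu\le C(\sqrt e+\sqrt D+\varepsilon D).\tag{11}$$

For $\xi\in\mathcal N$, let $\xi_\varepsilon=\xi\,\chi(\varepsilon^{1/4}v)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $|\xi_\varepsilon|\le C\varepsilon^{-1/2}$. Moreover $\xi-\xi_\varepsilon$ and its gradient are $O(\varepsilon^n)$ for every $n$, in every polynomially weighted $L^2(M)$. Finally, set
$$\sigma=m\cdot v-\tfrac{|v|^2}d\operatorname{div}V,\qquad\eta_\varepsilon=\varepsilon^{1/2}+\|V\|_{L^\infty_tC^1_x}\to0.$$
With this notation,
$$a\cdot v=\sigma-A:\nabla V-\varepsilon(V\cdot\nabla V)\cdot v.\tag{12}$$

**Lemma 2.** For $\xi\in\mathcal N$,
$$\partial_t\langle\xi_\varepsilon h\rangle+\tfrac1\varepsilon\operatorname{div}\langle v\xi h\rangle=\tfrac1\varepsilon\langle\xi\sigma\rangle+m\cdot\langle h\nabla_v\xi\rangle+\langle\!\langle\xi_\varepsilon kq\rangle\!\rangle+R_0+\operatorname{div}R_1,\tag{13}$$
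where $|R_0|+|R_1|\le C\eta_\varepsilon(1+e+D^2)$.

*Proof.* Multiply (10) by $\xi_\varepsilon M/\varepsilon$ and integrate in $v$:
$$\partial_t\langle\xi_\varepsilon h\rangle+\operatorname{div}\langle(\tfrac v\varepsilon+V)\xi_\varepsilon h\rangle=\tfrac1\varepsilon\langle\xi_\varepsilon(S+a\cdot v)\rangle+\langle h\,a\cdot\nabla_v\xi_\varepsilon\rangle+\tfrac1\varepsilon\langle\xi_\varepsilon(a\cdot v)(G\beta'-1-\beta)\rangle .$$
We have $|G\beta'-1-\beta|\le C1_{G>2}\le C\varepsilon^2\bar g^2$, so the last term is $O(\varepsilon(N^2+D))$. The $q^2$ part of $S$ contributes $O(\varepsilon^{1/2}D^2)$. The collision symmetries give $\langle\!\langle\xi q\rangle\!\rangle=0$, so the first part of $S$ contributes $O(\varepsilon D)$.

Now use (12) and $A\perp\mathcal N$. Apart from $\sigma$, the terms containing $V$ are $O(\eta_\varepsilon(1+N))$. Removing the cutoff where (13) requires it costs $O(\varepsilon(1+N))$. ∎

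## 4. The perturbed entropy

**Proposition 3.** Under (H2), $\ \sup_t\mathcal H+\|\mathfrak e\|_\infty+\int_0^T\mathcal D\le C$.

*Proof.* Let $\psi=Y\cdot v+Z\frac{|v|^2}{d+2}$. It takes values in $\mathcal N$ and is Lipschitz in $(t,x)$. By (6),
$$(\varepsilon\partial_t+v\cdot\nabla_x)\psi=\sigma+A:\nabla Y+\tfrac2{d+2}B\cdot\nabla Z.\tag{14}$$
In particular, $\frac d{dt}\frac12\int\langle\psi^2\rangle=\frac1\varepsilon\int\langle\psi\sigma\rangle$. Define the perturbed entropy
$$\mathcal H^\sharp=\mathcal H-\int\langle\psi_\varepsilon h\rangle\,dx+\frac12\int\langle\psi^2\rangle\,dx .$$
It satisfies $\mathcal H^\sharp(0)=\mathcal H(0)$ and $\mathcal H^\sharp\ge\frac12\mathcal H-C$.

Test (13) with the coefficients of $\psi$ and use (14). Up to an error $O(\eta_\varepsilon)\int(1+e+D^2)\,dx$, we obtain
$$\frac d{dt}(\mathcal H-\mathcal H^\sharp)=\int\Big(\frac1\varepsilon\langle\sigma h\rangle+\mathcal R\Big)dx,$$
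where
$$\mathcal R=\nabla Y:\mathbb F_A+\tfrac2{d+2}\nabla Z\cdot\mathbb F_B+m\cdot\langle h\nabla_v\psi\rangle+\langle\!\langle\psi_\varepsilon kq\rangle\!\rangle .$$

Next consider the work term in (4). We have
$$\int\langle a\cdot v\rangle dx=0,\qquad|G-1-\varepsilon h|\le CG1_{G>2},\qquad|a\cdot v|\le Cw+C\eta_\varepsilon w^2.$$
Put $\Sigma=\varepsilon^{-2}\langle wG1_{G>2}\rangle$. Then (11), (12) and Lemma 1(d) give
$$\frac1{\varepsilon^2}\iint(a\cdot v)F\le\int\Big(\frac1\varepsilon\langle\sigma h\rangle+C\Sigma+C\eta_\varepsilon(1+e+D^2)\Big)dx .$$
The singular terms $\varepsilon^{-1}\langle\sigma h\rangle$ cancel. For almost every $t$,
$$\mathcal H^\sharp(t)+\mathfrak e(t)+\int_0^t\mathcal D\le\mathcal H(0)+\int_0^t\!\!\int(C\Sigma-\mathcal R)+C\eta_\varepsilon\int_0^t(1+\mathcal H+\mathfrak e+\mathcal D).\tag{15}$$
By (11), Lemma 1(d) and Young's inequality, for small $\varepsilon$,
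$$C\Sigma+|\mathcal R|\le C(1+e+D)+CD(\sqrt e+\sqrt D+\varepsilon D)\le\tfrac18D^2+C(1+e).$$
The dissipation on the right of (15) is therefore absorbed, and Gronwall's lemma applies. The bound on $\mathcal H$ extends to every $t$ by lower semicontinuity. ∎

## 5. Compactness

From now on, $e$ and $N^2$ are bounded in $L^\infty_tL^1_x$, while $D$ and $\|g\|_\gamma$ are bounded in $L^2_{t,x}$. By (9) and (10),
$$\langle|S|\rangle+\langle|hS|\rangle\le C(D+D\|g\|_\gamma+\varepsilon D^2).$$
Consequently,
$$\mathcal Th\ \text{ and }\ \mathcal T(h^2)\ \text{ are bounded in }L^1(M\,dv\,dx\,dt).\tag{16}$$

**Lemma 4.** The sequence $N^2$ is uniformly integrable on $(0,T)\times\mathbb T^d$.

*Proof.* Fix $R,\lambda>1$ and $s\in(0,1)$. Let
$$\mathcal O=\{(t,x,v):N(t,x)>\lambda,\ |v|\le R,\ t>\varepsilon s\}.$$
The flow solves $\dot x=v+\varepsilon V$, $\dot v=\varepsilon a$. For initial velocities $|v|\le R+1$, this system and its linearization give
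$$v_s=v+O_R(\varepsilon),\qquad\partial_vx_s=s\,(I+O_R(\varepsilon)).$$
So, for small $\varepsilon$, the set $\Phi_s^{-1}\mathcal O$ lies in $\{|v|\le R+1\}$. On that ball, the map $v\mapsto x_s$ has Jacobian at least $(s/2)^d$. Its lift to $\mathbb R^d$ is injective, so it covers each point of the torus at most $C_R$ times.

Each time section of $\{N>\lambda\}$ has measure at most $C\lambda^{-2}$. Hence, for fixed $(t,x)$, the velocity section of $\Phi_s^{-1}\mathcal O$ has measure at most $C_Rs^{-d}\lambda^{-2}$. By (16), Cauchy–Schwarz in $v$, and Lemma 1(c),
$$\int_{\mathcal O}h^2\le\int_{\Phi_s^{-1}\mathcal O}h^2+C_Rs\le C_R(s^{-d/2}\lambda^{-1}+s).$$
The times $t\le\varepsilon s$ contribute $O(\varepsilon)$, and Lemma 1(c) controls $|v|>R$. Thus
$$\limsup_{\varepsilon\to0}\iint_{N>\lambda}\langle h^2\rangle\le C_R(s^{-d/2}\lambda^{-1}+s)+C\langle1_{|v|>R}\rangle^{1/2}.$$
The right side tends to zero as $\lambda\to\infty$, then $s\to0$, then $R\to\infty$.

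Finally, for large $L$, we have $g^2\le CLh^2$ on $\{G\le L\}$, and $\langle g^21_{G>L}\rangle\le Ce/\log L$. Therefore $\lim_{\lambda\to\infty}\limsup_\varepsilon\iint_{N>\lambda}N^2=0$. ∎

Let $U^\varepsilon=(u^\varepsilon,\pi^\varepsilon,\theta^\varepsilon)$ be the moments $\langle\xi_\varepsilon h\rangle$ for $\xi=v$, $\frac{|v|^2}d$ and $\frac{|v|^2}{d+2}-1$, respectively. Then $|U^\varepsilon|\le CN$. The second bound of Lemma 1(d) and $V\to0$ give
$$\sup_t\big(\|j^\varepsilon-u^\varepsilon\|_{L^1}+\|\Theta^\varepsilon-\theta^\varepsilon\|_{L^1}\big)\to0.\tag{17}$$

**Lemma 5.** In $L^1_{t,x}$ we have $\Sigma\to0$, $\langle\!\langle\xi_\varepsilon kq\rangle\!\rangle\to0$ for $\xi\in\mathcal N$, and
$$\begin{aligned}\mathbb F_A&=u^\varepsilon\otimes u^\varepsilon-\tfrac1d|u^\varepsilon|^2I-\langle\!\langle\hat Aq\rangle\!\rangle+o(1),\\ \mathbb F_B&=u^\varepsilon\big(\tfrac{d+2}2\theta^\varepsilon+\pi^\varepsilon\big)-\langle\!\langle\hat Bq\rangle\!\rangle+o(1).\end{aligned}\tag{18}$$

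*Proof.* By Lemma 4, the product of $N^2$ with any bounded sequence tending to zero in measure tends to zero in $L^1$. Lemma 1(a) gives
$$\|g^\perp\|_\gamma^2\le C\varepsilon^2D^2+CN^2\min(1,\varepsilon^2N^2)+C\sqrt e\,N1_{\varepsilon N>c_0}.$$
Hence $\|g^\perp\|_\gamma\to0$ in $L^2_{t,x}$.

Since $|p|\le CNw^2$, it follows that $g^2$ is uniformly integrable for $M\,dv\,dx\,dt$. For that measure, $g1_{G>2}\to0$ and $h-p\to0$ in $L^2$. Cauchy–Schwarz and Lemma 1(d) now give $\Sigma\to0$.

Moreover, for every $n$ and for the same measure,
$$w^n(k_0-p/2)\to0\ \text{ in }L^2,\qquad w^n(r-p^2/4)\to0\ \text{ in }L^1.\tag{19}$$
For $n=0$ this follows from (9). For $n>0$, interpolate with the bounds of Lemma 1(c).

*Conservation defects.* Write
$$k-\tfrac12(p+p_1)=(k_0-\tfrac p2)+\tfrac12(1+\varepsilon k_0)g_1^\perp+\tfrac12\varepsilon k_0p_1 .$$
Each term tends to zero in $L^2(w^4d\mu\,dx\,dt)$. For the last one, use
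$$\|w^2\varepsilon k_0p_1\|_\mu^2\le CN^2\min(1,\varepsilon^2(N^2+D)).$$
Also,
$$\langle\!\langle\xi(p+p_1)q\rangle\!\rangle=\tfrac12\langle\!\langle(\xi+\xi_1)(p+p_1)q\rangle\!\rangle=0,$$
because exchanging primed and unprimed velocities changes only the sign of $q$. Hence $\langle\!\langle\xi_\varepsilon kq\rangle\!\rangle\to0$.

*Fluxes.* By the definition of $\hat\zeta$ and (8),
$$\varepsilon^{-1}\langle\zeta g\rangle=-\langle\!\langle\hat\zeta q\rangle\!\rangle-\tfrac18\langle\!\langle[\hat\zeta](g'g_1'-gg_1)\rangle\!\rangle .$$
In the last term we may replace $g$ by $p$, since $\|gg_1-pp_1\|_\mu\le C\|g^\perp\|_\gamma\|g\|_\gamma\to0$ in $L^1_{t,x}$. From $[p]=0$ we get $p'p_1'-pp_1=-\frac12[p^2]$, so this term contributes $\frac14\langle\zeta p^2\rangle$. Together with (19),
$$\mathbb F_\zeta=-\langle\!\langle\hat\zeta q\rangle\!\rangle+\tfrac12\langle\zeta p^2\rangle+o(1).$$
Finally, $p=u^\varepsilon\cdot v+\theta^\varepsilon\frac{|v|^2-d-2}2+\pi^\varepsilon\frac{|v|^2}{d+2}$, up to coefficients tending to zero in $L^2_{t,x}$. Computing the Gaussian moments gives (18). ∎

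The next lemma is a variant of the averaging lemma of [GLPS].

**Lemma 6.** Let $\phi,R_0,R_1,R_2\in L^2(\mathbb R\times\mathbb T^d\times\mathbb R^d)$. Suppose $\phi$ is supported in $|v|\le R$ and
$$(\varepsilon\partial_t+v\cdot\nabla_x)\phi=R_0+\operatorname{div}_xR_1+\operatorname{div}_vR_2 .$$
Let $\mathcal P_K$ project onto the space-time frequencies $(\tau,l)$ with $|(\varepsilon\tau,l)|>K$. For $0<\rho<1/8$,
$$\Big\|\mathcal P_K\!\int\phi\,dv\Big\|_2\le C_R\,\rho^{1/2}\|\phi\|_2+C_{R,\rho}\Big(\|R_1\|_2+\frac{\|R_0\|_2+\|R_2\|_2}K\Big).$$

*Proof.* Take the Fourier transform in $(t,x)$. Put $\lambda=|(\varepsilon\tau,l)|$ and $y=(\varepsilon\tau+v\cdot l)/\lambda$. If the set $\{|v|\le R:|y|\le2\rho\}$ is nonempty, then $|l|\ge\lambda/C_R$. Hence its measure is at most $C_R\rho$.

Split the velocity integral with a smooth cutoff in $y$, equal to $1$ for $|y|\le\rho$ and to $0$ for $|y|\ge2\rho$. Cauchy–Schwarz bounds the first part by the first term. On the second part, divide the equation by $i\lambda y$, insert a cutoff equal to $1$ on $|v|\le R$, and integrate the $R_2$ term by parts. Since $|\nabla_vy|\le1$ and $|l|\le\lambda$, this gives the second term. Conclude by Plancherel. ∎

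We combine this with an average along the flow. For $\phi_s=s^{-1}\int_0^s\phi\circ\Phi_{s'}\,ds'$,
$$\|\phi_s-\phi\|_1\le s\|\mathcal T\phi\|_1,\qquad\mathcal T\phi_s=(\phi\circ\Phi_s-\phi)/s.\tag{20}$$
Let $E_K$ be the projection onto the spatial frequencies $|l|_\infty\le K$.

**Lemma 7.** $\displaystyle\lim_{K\to\infty}\limsup_{\varepsilon\to0}\|(1-E_K)U^\varepsilon\|_{L^2_{t,x}}=0$.

*Proof.* Let $\phi=\varphi(t,v)h$, with $\varphi\in C_c^\infty((0,T)\times\mathbb R^d)$. By (16) and (20), $\|\phi_s-\phi\|_1\le Cs$. For fixed $s$, both $\phi_s$ and $\mathcal T\phi_s$ are bounded in $L^2$.

Apply Lemma 6 to $\phi_s$, with $R_0=\mathcal T\phi_s$, $R_1=-\varepsilon V\phi_s$ and $R_2=-\varepsilon a\phi_s$. Since $R_1\to0$, the assertion of the present lemma holds for $\int\phi_s\,dv$.

Let $J_K$ be the Fejér operator with frequencies $|l|_\infty\le K$. It is convolution with a probability density, so it contracts $L^1$. Letting $s\to0$, we get
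$$\lim_K\limsup_\varepsilon\Big\|(1-J_K)\int\phi\,dv\Big\|_{L^1}=0.$$
Approximating $\xi M$ by $\varphi$ in $L^2(M^{-1}dv\,dt)$ gives the same statement for $U^\varepsilon$.

By Lemma 4, $|U^\varepsilon|^2$ and $|J_KU^\varepsilon|^2\le J_K|U^\varepsilon|^2$ are uniformly integrable, uniformly in $K$. So the statement also holds in $L^2$. Finally, $\|(1-E_K)U^\varepsilon\|_2\le\|(1-J_K)U^\varepsilon\|_2$. ∎

## 6. Proof of Theorem B

By Lemmas 2 and 5,
$$\begin{aligned}\partial_tu^\varepsilon+\varepsilon^{-1}\nabla\pi^\varepsilon+\operatorname{div}\mathbb F_A&=\varepsilon^{-1}m+(c^{-2}\pi^\varepsilon-\theta^\varepsilon)m+o(1),\\ \partial_t\pi^\varepsilon+\varepsilon^{-1}c^2\operatorname{div}(u^\varepsilon+V)+\tfrac2d\operatorname{div}\mathbb F_B&=\tfrac2dm\cdot u^\varepsilon+o(1),\\ \partial_t\theta^\varepsilon+\tfrac2{d+2}\operatorname{div}\mathbb F_B&=\tfrac2{d+2}m\cdot u^\varepsilon+o(1).\end{aligned}\tag{21}$$
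Here each Fourier coefficient of $o(1)$ tends to zero in $L^1(0,T)$. By (11), the fluxes are bounded in $L^2_tL^1_x$. Put $I^\varepsilon=\varepsilon^{-1}\int_0^tm$, so that $I^\varepsilon\to W$ in $C_tC^2_x$.

**Step 1: products with the force vanish.** Suppose $\phi^\varepsilon(t)$ is bounded and $\varepsilon\dot\phi^\varepsilon$ is bounded in $L^1$. For $z\in C^1[0,T]$, write $m_l=\varepsilon\frac d{dt}(I_l^\varepsilon-z)+\varepsilon\dot z$. Integration by parts gives
$$\Big|\int_0^Tm_l\,\phi^\varepsilon\,dt\Big|\le C\|I_l^\varepsilon-z\|_\infty+C_z\varepsilon .$$
Taking $z$ close to $W_l$ shows that the integral tends to zero.

By (21), this applies to any Fourier coefficient of $U^\varepsilon$ multiplied by a smooth function of $t$. The Fourier tails of $m$ are uniformly small in $L^2$. Hence, weakly in $L^2_{t,x}$,
$$m\rightharpoonup0,\qquad m\otimes U^\varepsilon\rightharpoonup0.\tag{22}$$
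The same holds for products of individual Fourier modes of $m$ and $U^\varepsilon$.

**Step 2: strong convergence of the slow variables.** By (21), each Fourier coefficient of $P(u^\varepsilon-I^\varepsilon)$ and of $\theta^\varepsilon$ is equicontinuous in time. Using Lemma 7, extract a subsequence such that
$$(Pu^\varepsilon,\theta^\varepsilon)\to(u,\theta)\quad\text{in }L^2_{t,x}\text{ and in }C([0,T];H^{-2}).$$
The limit is weakly continuous in $L^2$. By (17), we have convergence of the observables in $\mathcal X$, and the initial value is $(u_0,\theta_0)$.

We may also assume $\pi^\varepsilon\rightharpoonup\pi$ and $q\rightharpoonup q_\infty$ weakly in $L^2$. Multiplying (21) by $\varepsilon$ shows that $\nabla\pi=0$ and $(1-P)u^\varepsilon\rightharpoonup0$.

**Step 3: the diffusive fluxes.** Pass to the limit in (10). The last two parts of $S$ vanish in $L^1$. The force term vanishes weakly, since $a\rightharpoonup0$ and $|G\beta'(G)-1|\le C\varepsilon|g|$. We obtain
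$$\iint q_\infty\,bM_1\,dv_1d\omega=A:\nabla u+B\cdot\nabla\theta.\tag{23}$$
Testing in $v$ shows that $\nabla u+\nabla u^T$ and $\nabla\theta$ lie in $L^2$. Hence $u,\theta\in L^2_tH^1_x$, and
$$\langle\!\langle\hat Aq_\infty\rangle\!\rangle=\nu(\nabla u+\nabla u^T),\qquad\langle\!\langle\hat Bq_\infty\rangle\!\rangle=\tfrac{d+2}2\kappa\nabla\theta .$$

**Step 4: the convective fluxes.** Fix $K$. Put $y=E_K(1-P)u^\varepsilon$, $z=E_K\pi^\varepsilon$ and $\tilde m=E_K(1-P)m$. By (21), in $L^1_tC^1_x$,
$$\varepsilon\partial_ty+\nabla z=\tilde m+o(1),\qquad\varepsilon\partial_tz+c^2\operatorname{div}y=o(1).$$
The functions $y,z$ are bounded, and $y$ is a gradient. Therefore
$$\begin{aligned}c^2\operatorname{div}(y\otimes y)&=\tfrac12\nabla(c^2|y|^2-z^2)-\varepsilon\partial_t(zy)+z\tilde m+o(1),\\ \operatorname{div}(zy)&=-\tfrac\varepsilon2\partial_t(|y|^2+c^{-2}z^2)+y\cdot\tilde m+o(1).\end{aligned}$$
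By Step 1, $P\operatorname{div}(y\otimes y)$ and $\operatorname{div}(zy)$ tend to zero in distributions. Lemma 7 allows us to remove $E_K$.

The term $|u^\varepsilon|^2I$ in (18) is annihilated by $P\operatorname{div}$. Every remaining product has a strongly convergent factor, and $\operatorname{div}(\pi u)=0$. Thus, in distributions,
$$P\operatorname{div}\mathbb F_A\to P\operatorname{div}(u\otimes u)-\nu\Delta u,\qquad\tfrac2{d+2}\operatorname{div}\mathbb F_B\to\operatorname{div}(u\theta)-\kappa\Delta\theta.\tag{24}$$
With (21), (22) and $I^\varepsilon\to W$, this proves (2).

**Step 5: the energy inequality.** Suppose $\operatorname{div}W^\varepsilon=0$. Then $(Y,Z)=(I^\varepsilon,0)$ solves (6), so (H2) holds. We pass to the limit in (15).

By Lemma 5, (22) and (24), the right side has upper limit at most the right side of (7). To apply (24), approximate $1_{[0,t]}W$ in $L^2_tC^1_x$ by smooth divergence-free fields.

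For the left side, fix a time $t$ at which (15) holds along the whole sequence. Pass to a subsequence on which $h(t)\rightharpoonup\tilde h$ in $L^2(M\,dv\,dx)$. The set $\{|G(t)-1|>\sqrt\varepsilon\}$ has measure $O(\varepsilon)$. Off this set, the scaled entropy density is $(\frac12+o(1))h^2$. Hence
$$\liminf\mathcal H^\sharp(t)\ge\tfrac12\int\langle(\tilde h-W\cdot v)^2\rangle\,dx\ge\tfrac12\|(u-W)(t)\|_{L^2}^2+\tfrac{d+2}4\|\theta(t)\|_{L^2}^2.$$
The second inequality is Bessel's inequality.

For the dissipation, take $\phi=\hat A:\nabla u+\hat B\cdot\nabla\theta$. Expanding $\|q_\infty+[\phi]\|_\mu^2\ge0$ and using (23) gives
$$\tfrac14\int\|q_\infty\|_\mu^2\,dx\ge\int\big(\nu|\nabla u|^2+\tfrac{d+2}2\kappa|\nabla\theta|^2\big)dx .$$
Weak lower semicontinuity gives (7) for almost every $t$, and then for all $t$. ∎

**Remark.** Hypothesis (H2) cannot simply be dropped from Proposition 3. Suppose the conclusion of that proposition holds. Then (21) holds, so $(u^\varepsilon-Y,\pi^\varepsilon-Z)$ solves the acoustic system with a source bounded in $L^1_t$ on each Fourier mode. Each mode of $(Y,Z)$ is therefore bounded. When $m$ and $V$ have a fixed finite set of modes, (H2) is thus *equivalent* to the uniform entropy and dissipation bound.

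## 7. Proof of Theorem A

In this section $\varepsilon$ is fixed, and constants may depend on it.

**Approximation.** Let $F_0^n=\min(F_0,nM)+M/n$. Its entropy converges to that of $F_0$. Define $Q_n$ by multiplying $b$ by
$$c_n=\frac{1_{|v|^2+|v_1|^2\le n}}{1+(F+F_1+F'+F_1')/n}.$$
This factor respects the collision symmetries. The operator $Q_n$ is globally Lipschitz on nonnegative $L^\infty$ functions. It satisfies $Q_n(F)\ge-C_nF$ and vanishes for $|v|^2>n$.

Add $\varepsilon^{-1}C_nF^n$ to both sides of $\mathcal TF^n=\varepsilon^{-1}Q_n(F^n)$ and iterate along the flow. This gives a unique nonnegative bounded solution, and $F^n|_{[0,t]}$ is a measurable function of $(m,V)|_{[0,t]}$.

The weight $w$ changes by a bounded factor along trajectories, so $F^n$ lies between two Gaussians. Hence (4) holds with equality, with $\mathfrak e=0$, and with the dissipation $\mathcal D_n$ of the kernel $c_nb$. We have $|a\cdot v|\le Cw^2$ and $\iint w^2F^n\le C(1+\mathcal H_n)$. Gronwall's lemma therefore bounds $\mathcal H_n$ and $\int\mathcal D_n$ uniformly in $n$.

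**Weak compactness.** Write $Q_n^-=F^nL_n$ and $\varrho_n=\int wF^n\,dv$. Then $L_n\le Cw\varrho_n$ is locally uniformly integrable. For $K>1$,
$$Q_n^+\le KF^nL_n+d_n/\log K,\tag{25}$$
where the dissipation density $d_n\ge0$ is bounded in $L^1$. So $Q_n^\pm/(1+F^n)$ are locally uniformly integrable.

Let $\Gamma_\delta(z)=z/(1+\delta z)$. For fixed $\delta$, the sequence $\mathcal T\Gamma_\delta(F^n)$ is locally uniformly integrable. By the entropy bound, $\Gamma_\delta(F^n)-F^n\to0$ in $L^\infty_tL^1$ as $\delta\to0$, uniformly in $n$. Thus $(F^n)$ is relatively compact in $C([0,T];L^1\text{-weak})$. We show that *every* cluster point $F$ is an entropy solution, passing to subsequences freely.

**Velocity averages.** Apply (20) to $\varphi\Gamma_\delta(F^n)$, with $\varphi\in C_c^\infty$ and $s$ small, and subtract the weak limit. This gives $\phi^n\rightharpoonup0$ with fixed compact support, and with $\phi^n$ and $\mathcal T\phi^n$ bounded in $L^\infty$.

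Choose finitely many smooth $\chi_i(t,x)$ with $\sum\chi_i^2\le1$, with equality on that support, and with $|V-V_i|\le\alpha$ on $\operatorname{supp}\chi_i$ for some constants $V_i$. Apply Lemma 6 to $\chi_i\phi^n$, with velocity $v+\varepsilon V_i$ and $R_1=\varepsilon(V_i-V)\chi_i\phi^n$. The low frequencies tend to zero by weak convergence. Letting $K\to\infty$ gives
$$\limsup_n\Big\|\chi_i\!\int\phi^n\,dv\Big\|_2\le(C\rho^{1/2}+C_\rho\alpha)\|\chi_i\|_2 .$$
Square, sum over $i$, and let $\alpha\to0$ and then $\rho\to0$. We get $\int\phi^n\,dv\to0$ in $L^2$.

Now let $s\to0$ and $\delta\to0$, and use the entropy bound. For every measurable $\varphi(v)$ with $|\varphi|\le Cw$,
$$\int F^n\varphi\,dv\to\int F\varphi\,dv\quad\text{in }L^1_{t,x}.$$
In particular $\varrho_n\to\varrho=\int wF\,dv$ in $L^1$. Since $c_n\to1$ locally in measure, also $L_n\to L=\iint F_1b\,dv_1d\omega$ in $L^1_{loc}$.

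**Collision terms.** Fix $\alpha>0$. The functions $F^nF_1^n/(1+\alpha\varrho_n)$ are weakly relatively compact in $L^1(ww_1\,dv_1dv\,dx\,dt)$. Indeed, their mass on $\{F^n>\lambda\text{ or }|v|>\lambda\}$ is at most $\alpha^{-1}$ times the mass of $wF^n$ there, and the same holds in $v_1$.

Product test functions and the convergence of averages identify the limit as $FF_1/(1+\alpha\varrho)$. The convergence persists in $L^1(b)$ after multiplication by $c_n$, and after exchanging primed and unprimed variables. Hence
$$\frac{Q_n^+}{1+\varrho_n}\rightharpoonup\frac{Q^+(F)}{1+\varrho}\quad\text{in }L^1.\tag{26}$$
The function $(y-z)\log(y/z)$ is convex and homogeneous of degree one. Lower semicontinuity, followed by $\alpha\to0$, gives $\int_0^t\mathcal D\le\liminf\int_0^t\mathcal D_n$.

**The renormalized equation.** Let $F_\delta$, $\tilde F_\delta$ and $Q_\delta^+$ be the weak limits of $\Gamma_\delta(F^n)$, $F^n\Gamma_\delta'(F^n)$ and $\Gamma_\delta'(F^n)Q_n^+$. Then $\tilde F_\delta\le F_\delta$ and $\varepsilon\mathcal TF_\delta=Q_\delta^+-\tilde F_\delta L$. By the chain rule,
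$$\varepsilon\mathcal T\log(1+F_\delta)=\frac{Q_\delta^+-\tilde F_\delta L}{1+F_\delta}.$$
As $\delta\downarrow0$, both $F_\delta$ and $\tilde F_\delta$ increase to $F$. Likewise $Q_\delta^+$ increases to $Q^+(F)$, by the uniform integrability in (26).

By (25), $Q_\delta^+\le2F_\delta L+d_*$, where $d_*\in L^1$ is the absolutely continuous part of a weak-* limit of $d_n/\log2$. Dominated convergence gives the renormalized equation, with $Q^\pm/(1+F)\in L^1_{loc}$. Integration along the flow and the entropy bound then give $F\in C([0,T];L^1)$.

**The entropy inequality.** Let $\mathfrak e\ge0$ be the weak-* limit in $L^\infty(0,T)$ of $\frac1{2\varepsilon^2}\iint|v|^2(F^n-F)$. By lower semicontinuity of $\iint F\log F$, the weak-* limit of $\mathcal H_n$ is at least $\mathcal H+\mathfrak e$.

In the work term, the part of $a\cdot v$ that is linear in $v$ passes to the limit. For the quadratic part, apply lower semicontinuity to the nonnegative weight
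$$\|\nabla V\|_\infty|v|^2+v\cdot(v\cdot\nabla)V.$$
It shows that the excess in the limit is at most $2\int_0^t\|\nabla V\|_\infty\mathfrak e$. This proves (4).

**Non-anticipation.** The $F^n$ are random variables in the Polish space of continuous paths of finite measures. For each sample they form a relatively compact set. The compactness theorem for Young measures [Ba] gives a subsequence and a random probability measure $\Lambda$ with two properties:

* $\Lambda$ is almost surely carried by the cluster points of $(F^n)$.
* $\Psi(F^n)\rightharpoonup\int\Psi\,d\Lambda$ weakly in $L^1(\Omega)$, for every bounded continuous $\Psi$.

Sample $F$ from $\Lambda$. By the first property, $F$ is almost surely an entropy solution. If $\Psi$ depends only on the path up to time $t$, then $\int\Psi\,d\Lambda$ is a weak limit of $\mathcal F_t$-measurable variables. Hence it is $\mathcal F_t$-measurable. ∎

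## 8. Proof of Theorem C

**The corrector is bounded in probability.** We claim that, uniformly in $\varepsilon$ and $\lambda\in\mathbb R$,
$$\mathbf E\sup_{t\le T}\Big|\int_0^te^{i\lambda s}\,dW_l^\varepsilon(s)\Big|^2\le C\alpha_l^2.\tag{27}$$
For white noise this is Doob's inequality.

For fast noise, let $(\mathcal G_t)$ be the filtration of $\mathfrak m$. For integers $n\ge0$, put
$$z(s)=e^{i\lambda\delta^2s}\,\mathfrak m_l(s),\qquad\chi_n=\int_n^\infty\mathbf E[z(s)\mid\mathcal G_n]\,ds .$$
This is the first corrector of [DDV], with an oscillating phase. By $\phi$-mixing, $|\chi_n|\le C\alpha_l$. Hence $\int_0^nz+\chi_n$ is a martingale with increments bounded by $C\alpha_l$. Doob's inequality up to time $\lceil T/\delta^2\rceil$ gives (27).

By (6), the pair $(Y+V,Z)$ solves the acoustic system driven by $dW^\varepsilon$. By Duhamel's formula, its $l$-th mode is bounded by a constant times the sum of the moduli of the integrals in (27), for $\lambda\in\{0,\pm c|l|/\varepsilon\}$. Summing over $l$ gives
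$$\mathbf E\|(Y+V,Z)\|_{L^\infty_tC^1_x}\le C.\tag{28}$$

**Convergence of the force.** A bounded, centered, stationary, exponentially $\phi$-mixing sequence satisfies Donsker's invariance principle, with variance equal to the sum of its covariances [EK, Chapter 7, Theorem 3.1]. Apply this to linear combinations of finitely many Fourier modes of $\int_{n-1}^n\mathfrak m$. Mixing makes the limiting increments independent. The remaining modes are uniformly small, by (27) with $\lambda=0$. Thus $W^\varepsilon\to W$ in law in $C_tC^2_x$.

**Part 1.** Write $\Xi_n=(Pj^{\varepsilon_n},\Theta^{\varepsilon_n},W^{\varepsilon_n})$, and fix $\rho>0$. By (28) and tightness, there are events $\Omega_n$ of probability at least $1-\rho$ on which:

* $W^{\varepsilon_n}$ lies in a compact set independent of $n$;
* the norm in (28) is bounded independently of $n$;
* $\Xi_n$ lies in a compact set, which may depend on $n$.

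Choose any samples from $\Omega_n$, with $n\to\infty$. Along a subsequence they satisfy (H1) and (H2), so Theorem B applies. It follows that $\bigcup_n\Xi_n(\Omega_n)$ is relatively compact, which proves tightness.

It also follows that the compact set
$$\bigcap_{n_0}\overline{\bigcup_{n\ge n_0}\Xi_n(\Omega_n)}$$
consists of weak solutions of (2), which satisfy (7) in the divergence-free case. By the portmanteau theorem, every limit law gives this set mass at least $1-\rho$. Let $\rho\to0$.

**Part 2.** Let $\Psi$ be a bounded continuous function of $\Xi_n|_{[0,t]}$. Let $\Psi'$ be a bounded continuous function of the increments of $W^{\varepsilon_n}$ after time $t+s$, where $s>0$.

By non-anticipation, $\mathbf E[\Psi\mid\mathcal F_T]$ is $\mathcal F_t$-measurable. So the covariance of $\Psi$ and $\Psi'$ is zero for white noise, and $O(\exp(-s/(C\delta^2)))$ for fast noise. Let $n\to\infty$ and then $s\to0$. In the limit, the increments of $W$ after time $t$ are independent of $(u,\theta,W)|_{[0,t]}$.

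**Part 3.** For $d=2$, apply the classical energy argument based on Ladyzhenskaya's inequality [T, Chapter III] to $u-PW$, and then to $\theta$. It shows that (2) has a unique weak solution $\mathcal S(W)$ for each path, and that $\mathcal S:C_tC^2_x\to\mathcal X$ is continuous.

Every limit law is therefore the law of $(\mathcal S(W),W)$, so the whole family converges in law. Moreover,
$$(Pj^\varepsilon,\Theta^\varepsilon)-\mathcal S(W^\varepsilon)\to0$$
in law, and hence in probability. For white noise $W^\varepsilon=W$, which gives the last assertion. ∎

## References

[ASR] D. Arsénio, L. Saint-Raymond, *From the Vlasov–Maxwell–Boltzmann System to Incompressible Viscous Electro-magneto-hydrodynamics*, Vol. 1, EMS, 2019.

[Ba] E. J. Balder, Lectures on Young measure theory and its applications in economics, *Rend. Istit. Mat. Univ. Trieste* 31, suppl. 1 (2000).

[BDV] M. Briant, A. Debussche, J. Vovelle, The Boltzmann equation with an external force on the torus: incompressible Navier–Stokes–Fourier hydrodynamical limit, arXiv:1906.02960.

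[BFH] D. Breit, E. Feireisl, M. Hofmanová, Incompressible limit for compressible fluids with stochastic forcing, arXiv:1503.06684.

[BGL] C. Bardos, F. Golse, C. D. Levermore, Fluid dynamic limits of kinetic equations II, *Comm. Pure Appl. Math.* 46 (1993).

[DDV] A. Debussche, S. De Moor, J. Vovelle, Diffusion limit for the radiative transfer equation perturbed by a Markovian process, arXiv, May 2014.

[DHM] A. Debussche, B. Hug, E. Mémin, From random advection to transport noise and the LU framework for the Navier–Stokes equations, arXiv:2611.05050.

[DL] R. J. DiPerna, P.-L. Lions, On the Cauchy problem for Boltzmann equations, *Ann. of Math.* 130 (1989); Global solutions of Boltzmann's equation and the entropy inequality, *Arch. Ration. Mech. Anal.* 114 (1991).

[DV] A. Debussche, J. Vovelle, Diffusion-approximation in stochastically forced kinetic equations, arXiv:1707.07874.

[EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

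[GLPS] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, *J. Funct. Anal.* 76 (1988).

[GSR] F. Golse, L. Saint-Raymond, The Navier–Stokes limit of the Boltzmann equation for bounded collision kernels, *Invent. Math.* 155 (2004); The incompressible Navier–Stokes limit of the Boltzmann equation for hard cutoff potentials, arXiv:0808.0039.

[L] P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications III, *J. Math. Kyoto Univ.* 34 (1994).

[LeM] C. D. Levermore, N. Masmoudi, From the Boltzmann equation to an incompressible Navier–Stokes–Fourier system, *Arch. Ration. Mech. Anal.* 196 (2010).

[LM] P.-L. Lions, N. Masmoudi, From the Boltzmann equations to the equations of incompressible fluid mechanics I, II, *Arch. Ration. Mech. Anal.* 158 (2001).

[Mo] C. Mouhot, Explicit coercivity estimates for the linearized Boltzmann and Landau operators, *Comm. Partial Differential Equations* 31 (2006).

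[PS] S. Punshon-Smith, S. Smith, On the Boltzmann equation with stochastic kinetic transport: global existence of renormalized martingale solutions, arXiv:1606.07451.

[T] R. Temam, *Navier–Stokes Equations*, North-Holland, 1977.

[Wu] Z. Wu, A program for fluctuating kinetic theory, arXiv:2610.08247.
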